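\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Jord}{\operatorname{Jord}}
\newcommand{\Speh}{\operatorname{Speh}}

\title{A two-sided comparison of Langlands parameters\\ inside an Arthur packet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ lie in the Arthur packet of a parameter $\psi$ of a quasi-split classical $p$-adic group. We prove that the Langlands parameter of $\pi$ is obtained from that of $\psi$ by elementary moves, each used at most once. This bounds it from both sides, and refines the closure ordering theorem as well as M{\oe}glin's comparisons of orbits and of exponents.
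\end{abstract}

Throughout, $G$ is a quasi-split symplectic, orthogonal or unitary group over a finite extension $F$ of $\mathbb{Q}_p$. We write $E$ for the quadratic extension of $F$ in the unitary case, and $E=F$ otherwise.

An Arthur parameter $\psi$ of $G$ can be viewed as a sum of representations $(\rho,a,b):=\rho\otimes S_a\otimes S_b$ of $W_E\times SL(2,\C)\times SL(2,\C)$, where $\rho$ is irreducible and bounded and $S_a$ is irreducible of dimension $a$. To any such sum $\eta$ one attaches additively a representation $\phi_\eta$ of $W_E\times SL(2,\C)$, by
$$
\phi_{(\rho,a,b)}=\bigoplus_{i=0}^{b-1}\rho\,|\cdot|^{\,i-(b-1)/2}\otimes S_a .
$$
The Arthur packet $\Pi(\psi)$ contains the Langlands packet of $\phi_\psi$, and Clozel predicted that its other members are more tempered. Let $\pi\in\Pi(\psi)$ have Langlands parameter $\phi_\pi$. M{\oe}glin \cite{M1} proved three forms of this prediction. First, if $\phi_\pi=\phi_{\psi'}$ for some Arthur parameter $\psi'$, then the unipotent orbit given by the second $SL(2,\C)$ of $\psi'$ lies in the closure of that of $\psi$. Second, the orbit given by the first $SL(2,\C)$ of $\psi$ lies in the closure of the orbit given by $\phi_\pi$. Third, for every $t$, the sum of the $t$ largest exponents of $\phi_\pi$ is at most the same sum for $\phi_\psi$. She notes that the first statement concerns few representations, and that the third ignores the size of the Steinberg representations which carry the exponents.

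The strongest general comparison obtained since is the closure ordering $\phi_\psi\le\phi_\pi$ in the Vogan variety. Hazeltine, Liu, Lo and Zhang \cite{HLLZ} proved it for $Sp(2n)$ and split $SO(2n+1)$, and Hazeltine, Liu and Lo \cite{HLL2} for even orthogonal groups. Both proofs use the explicit construction of the packets and of their intersections; for unitary groups, \cite{HLL2} describes this theory as work in progress. The closure ordering also follows from Vogan's conjecture, which is proved for all these groups in \cite{CHLLRX} under the twisted Kazhdan--Lusztig hypothesis for $GL(N)$. It is a bound on one side only. For instance, it excludes no parameter with the right infinitesimal character when $\psi$ is trivial on the first $SL(2,\C)$. Which parameters really occur is Question~1.1 of \cite{HLLZ}.

We prove in \ref{s:main} that for every $\pi\in\Pi(\psi)$ there is a unique finite \emph{set} $\Omega$ of triples such that, in the Grothendieck group,
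\begin{equation}\label{e:intro}
\phi_\pi=\phi_\psi+\sum_{(\rho,a,b)\in\Omega}\Bigl(\phi_{(\rho,a+1,b)}+\phi_{(\rho,a-1,b)}-\phi_{(\rho,a,b+1)}-\phi_{(\rho,a,b-1)}\Bigr),
\end{equation}
where $S_0=0$. Moreover every element of $\Omega$ is self-dual (conjugate self-dual in the unitary case), of sign opposite to that of $\psi$. The existence of such an expansion with integer coefficients is formal. The theorem says that the coefficients are at least $0$ and at most $1$, whatever the multiplicities in $\psi$. Both bounds are attained, and neither follows from the closure ordering (\ref{s:examples}). We do not determine which sets $\Omega$ occur for a given $\psi$.

The lower bound contains the three results of \cite{M1} and removes the two limitations just mentioned. It gives the closure ordering, including for unitary groups, with no Kazhdan--Lusztig hypothesis (\ref{s:closure}). It extends M{\oe}glin's first statement to every member of the packet (\ref{s:clozel}). It also bounds the exponents one by one: the $t$-th largest exponent of $\phi_\pi$ exceeds that of $\phi_\psi$ by at most $1/2$, and this remains true if each exponent is repeated according to the size of its Steinberg representation (\ref{s:exponents}). The upper bound says that a member of the packet cannot be much more tempered than $\phi_\psi$. It implies that the Langlands parameter of any one member determines each multiplicity in $\psi$ to within $2$, and it gives a necessary condition for two packets to meet (\ref{s:intersection}).

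The moves in (\ref{e:intro}) are the smallest instances of the operations on parameters with which Atobe \cite{At} and Hazeltine, Liu and Lo \cite{HLL1,HLL2} describe intersections of packets. When $\phi_\pi$ is of the form $\phi_{\psi'}$, the lower bound can be read from these works, for the groups they treat. To our knowledge the upper bound is new even in that case.

The proof does not use the construction of the packets. Each coefficient in (\ref{e:intro}) is a count of segments (\ref{s:coeff}). The lower bound comes from a restriction on the Jacquet modules of $\pi$. The idea of deducing such a restriction from twisted transfer is M{\oe}glin's \cite[2.2]{M1}; by using ordinary endoscopy too, we avoid the cancellations which lead her to a long induction. For the upper bound we must show that certain Jacquet modules of $\pi$ do \emph{not} vanish. We do so by computing the order of a pole of an intertwining operator from the Plancherel measure of a Speh representation twisted by $|\det|^{-1/2}$. The number $1$ in the theorem comes from the symmetric square, exterior square or Asai factor of this measure. Poles of intertwining operators were related to Arthur parameters in \cite{M2} and used to order such parameters in \cite{HLL1}. We borrow the use of their orders as subadditive invariants from \cite{KKKO,LM}.

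\tableofcontents

\bigskip
\noindent{\bf Standing conventions.}
The group $G$ is $Sp(2n)$, $SO(2n+1)$, $O(2n)$ or $U(n)$. Its parameters have sign $\sgn(G)=1,-1,1,(-1)^{n-1}$ respectively. For $O(2n)$, parabolic subgroups are the stabilizers of isotropic flags, and a packet consists of the irreducible representations whose restriction to $SO(2n)$ meets Arthur's packet. The geometric lemma and the Langlands classification then take the same form as for the other groups \cite{Ta,Ba,BJ}.

We take the classification of Arthur and Mok \cite{Ar,Mok,AGIKMS} as known. Beyond general representation theory we use four facts: unitarity and the infinitesimal character of the members of a packet (\ref{s:omega}), the character identities and their compatibility with Jacquet modules (\ref{s:identities}), and the formula for the Plancherel measure (\ref{s:recall}). The hypothesis that $G$ is quasi-split enters only through them.

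We write $\one(\mathcal P)$ for $1$ or $0$ according as $\mathcal P$ is true or false.

\section{Description of the parameters}

\subsection{Notation for segments and Speh representations}\label{s:notation}

Put $\nu=|\det|_E$. For a representation $\tau$ of a general linear group over $E$, let $\tau^\vee$ be its contragredient, composed with Galois conjugation if $E\neq F$. We identify $\rho$ with a unitary cuspidal representation. If $\rho\simeq\rho^\vee$, it has a sign $\sgn(\rho)$, and $(\rho,a,b)$ has sign $\sgn(\rho)(-1)^{a+b}$. Set
$$
\varepsilon(\rho,a,b)=\one\bigl(\rho\simeq\rho^\vee\ \text{and}\ \sgn(\rho)(-1)^{a+b}=-\sgn(G)\bigr).
$$

The \emph{support} of an irreducible $\tau$ is its cuspidal support, a multiset. If $\tau_1\otimes\tau_2$ is an irreducible subquotient of a Jacquet module of $\tau$, we call $\tau_1$ a \emph{left factor} of $\tau$. We allow representations of $GL(0)$ and call them empty.

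For real $p,q$ with $p+q\in\Z_{\ge0}$, the \emph{segment} $\Delta_\rho(p,q)$ is the irreducible submodule of $\rho\nu^p\times\rho\nu^{p-1}\times\dots\times\rho\nu^{-q}$. Its length is $p+q+1$ and its exponent is $(p-q)/2$. We identify it with its parameter $\rho|\cdot|^{(p-q)/2}\otimes S_{p+q+1}$, so that a Langlands parameter is a multiset of segments and has a support. We have $\Delta_\rho(p,q)^\vee=\Delta_{\rho^\vee}(q,p)$.

Consider an array with $b$ rows and $a$ columns, whose entry in row $i$ and column $j$ is $\rho\nu^{c+i-j}$ ($0\le i<b$, $0\le j<a$). Its rows are segments. We call \emph{rectangle} both the array and the irreducible submodule of the product of its rows, taken from top to bottom. A single column running from $\rho\nu^c$ to $\rho\nu^d$ is denoted $Z_\rho[c,d]$. For $c=(a-b)/2$ the rectangle is the unitary representation $\Speh(\rho,a,b)$, of parameter $\phi_{(\rho,a,b)}$. If we put
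$$
B=(a-b)/2,\qquad A=(a+b)/2-1,
$$
then $A\ge|B|$ and its rows are the $\Delta_\rho(B+i,A-i)$ for $0\le i\le A-B$.

By \cite{KL}, the Jacquet modules of a rectangle $S$ for the maximal parabolic subgroups are direct sums of representations $S_Y\otimes S^Y$. Here $Y$ runs over the Young diagrams placed in the upper left corner of the array, each occurring once, and $S_Y$, $S^Y$ are the irreducible representations whose parameters consist of the rows of $Y$ and of its complement. In particular $S\hookrightarrow S_Y\times S^Y$. If $Y$ has at least two rows, the first two are linked, so $S_Y$ is not generic.

\subsection{Langlands data}\label{s:langlands}

An irreducible representation $\pi$ of $G$ is the unique irreducible submodule of a standard module
$$
\delta_1\times\dots\times\delta_r\rtimes\pi_{t},
$$
where $\pi_t$ is tempered and the $\delta_i$ are segments with negative, weakly increasing exponents. Then $\phi_\pi=\phi_{\pi_t}+\sum_i(\delta_i+\delta_i^\vee)$.

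Unlinked segments commute. If $\Delta_\rho(p,q)$ and $\Delta_\rho(p',q')$ are linked and the first has the smaller exponent, then $p'-p$ and $q-q'$ are positive integers. Consequently, if we select some of the $\delta_i$ by a condition which is preserved when $p$ decreases and $q$ increases by integers, we may move them to the front without changing the isomorphism class of the standard module.

\subsection{The difference between the two parameters}\label{s:omega}

Let $\pi\in\Pi(\psi)$. It is unitary (\cite[Theorem 1.5.1]{Ar}, \cite[Theorem 2.5.1]{Mok}). The parameters $\phi_\pi$ and $\phi_\psi$ have the same support; this is the proposition of \cite[4.1]{M1}, applied to $\pi$ and to $\pi_t$. We write $\Jord(\psi)$ for the multiset of irreducible summands of $\psi$.

The Langlands data of the Hermitian dual of $\pi$ are obtained by replacing each $\rho$ by $\rho^\vee$ in the $\delta_i$. Since $\pi$ is Hermitian, $\phi_\pi$ is therefore \emph{symmetric}: it contains $\Delta_\rho(p,q)$ and $\Delta_\rho(q,p)$ equally often.

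Let $\mathcal R$ be the free abelian group on the triples $(\rho,a,b)$ with $a,b\ge1$. Let $D$ be the tensor product with $S_2\otimes S_1-S_1\otimes S_2$, so that
$$
D(\rho,a,b)=(\rho,a+1,b)+(\rho,a-1,b)-(\rho,a,b+1)-(\rho,a,b-1).
$$

\begin{lem}\label{l:omega}
There is a unique $\omega\in\mathcal R$ such that $\phi_\pi=\phi_{\psi+D\omega}$.
\end{lem}

The map $\eta\mapsto\phi_\eta$ is injective on $\mathcal R$. For $e\in\frac12\Z_{>0}$ it sends $(\rho,a,2e+1)-(\rho,a,2e-1)$ to the sum of the two segments of length $a$ and exponents $\pm e$. As $\phi_\pi$ is symmetric with exponents in $\frac12\Z$, it equals $\phi_\eta$ for a unique $\eta\in\mathcal R$. Equality of supports means that $\eta-\psi$ has restriction zero to $W_E$ times the diagonal $SL(2,\C)$. The representation ring of $SL(2,\C)\times SL(2,\C)$ is $\Z[X_1,X_2]$, where $X_1,X_2$ are the two standard representations. Restriction to the diagonal is the specialization $X_1=X_2$, and $D$ is multiplication by $X_1-X_2$. The lemma follows.

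\subsection{Computing the coefficients}\label{s:coeff}

Until the end of \ref{s:main} we fix a triple $(\rho,\alpha,\beta)$, and we put
$$
x=(\alpha-\beta-1)/2,\qquad y=(\alpha+\beta-1)/2,\qquad \varepsilon=\varepsilon(\rho,\alpha,\beta).
$$
Thus $\alpha=x+y+1$, $\beta=y-x$ and $-y\le x<y$. We call $\{\rho\nu^c: c\in x+\Z\}$ \emph{the line}. For a parameter $\phi$, the symbol $\#\{\cdots\}$ counts, with multiplicity, the segments $\Delta_\rho(p,q)$ of $\phi$ on the line which satisfy the stated condition. Define
\begin{align*}
h(\phi)&=\#\{p<x,\ q=y\}+\#\{p=x,\ q\ge y\}-\#\{p=-y-1\},\\
h'(\phi)&=\#\{p\ge x,\ q=y\}-\#\{p\ge y,\ q=x\}.
\end{align*}
Among the $(\rho,a,b)\in\Jord(\psi)$ with $B\in x+\Z$ and $A\ge y$, let $N(\psi)$ be the number of those with $-y\le B\le x$, and $N'(\psi)$ the number of those with $x<B\le y$.

\begin{lem}\label{l:coeff}
The coefficient of $(\rho,\alpha,\beta)$ in $\omega$ is
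$$
N(\psi)-h(\phi_\pi)=h'(\phi_\pi)-N'(\psi).
$$
\end{lem}

Take $(\rho,a,b)$ with $B\in x+\Z$. The row $\Delta_\rho(B+i,A-i)$ is counted in the first two terms of $h$ exactly when $i=\min(x-B,A-y)$. Such a row exists if and only if $B\le x$ and $A\ge y$. A row with $p=-y-1$ exists if and only if $B\le-y-1$, and this forces $A>y$. Hence
\begin{equation}\label{e:hblock}
h(\phi_{(\rho,a,b)})=g(B)\,\one(A\ge y),\qquad g(B):=\one(-y\le B\le x).
\end{equation}
In particular $h(\phi_\psi)=N(\psi)$. Formula (\ref{e:hblock}) also holds when $a=0$ or $b=0$, since then $B=-A-1$ or $B=A+1$ and both sides vanish.

Let $x',y'$ be attached to another triple $(\rho,\alpha',\beta')$, with $x'\in x+\Z$. The four terms of $D(\rho,\alpha',\beta')$ have $(B,A)$ equal to $(x'+1,y')$, $(x',y'-1)$, $(x',y')$ and $(x'+1,y'-1)$. So $h$ takes on $\phi_{D(\rho,\alpha',\beta')}$ the value
$$
\bigl(g(x'+1)-g(x')\bigr)\one(y'=y)=-\one(x'=x,\ y'=y),
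$$
where we used $x'\ge-y'$. The remaining triples contribute nothing. This gives the first expression.

If $\phi$ is symmetric, then $h(\phi)+h'(\phi)=\#\{q=y\}-\#\{p=-y-1\}$. This is the multiplicity of $\rho\nu^{-y}$ in the support of $\phi$ minus that of $\rho\nu^{-y-1}$, so it is the same for $\phi_\pi$ and $\phi_\psi$. For $\phi_{(\rho,a,b)}$ on the line it equals $\one(|B|\le y\le A)$. Therefore $h(\phi_\pi)+h'(\phi_\pi)=N(\psi)+N'(\psi)$, which gives the second expression.

\section{Jacquet modules and the lower bound}

\subsection{The character identities}\label{s:identities}

For a cuspidal representation $\xi$ of a general linear group, define $\Jac_\xi\pi$ by requiring that $\xi\otimes\Jac_\xi\pi$ be the $\xi$-isotypic part of the semisimplified Jacquet module of $\pi$. For a word $w=(\xi_1,\dots,\xi_r)$ put $\Jac_w=\Jac_{\xi_r}\circ\dots\circ\Jac_{\xi_1}$. For a general linear group, $\Jac^\theta_\xi$ removes $\xi$ on the left and $\xi^\vee$ on the right.

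We say that a multiset $\mathcal E$ is \emph{initial} for $\pi$ if $\Jac_w\pi\ne0$ for some ordering $w$ of $\mathcal E$. Equivalently, a Jacquet module of $\pi$ has an irreducible subquotient $\tau\otimes\pi'$ where $\tau$ has support $\mathcal E$.

We recall \cite[Theorem 2.2.1]{Ar} and \cite[Theorem 3.2.1]{Mok}. The packet $\Pi(\psi)$ is a finite multiset, and each member defines a character $\langle\cdot,\pi\rangle$ of a finite abelian $2$-group $\mathcal S_\psi$, which has a distinguished element $s_\psi$. Put
$$
\Theta_{\psi,s}=\sum_{\pi\in\Pi(\psi)}\langle s_\psi s,\pi\rangle\,\pi .
$$
Then $\Theta_{\psi,1}$ is stable, and its twisted transfer is the twisted character of
$$
\pi^{GL}(\psi)=\mathop{\times}_{(\rho',a,b)\in\Jord(\psi)}\Speh(\rho',a,b).
$$
Each $s\in\mathcal S_\psi$ is represented by an element of square $1$, whose eigenspaces give a decomposition $\psi=\psi_+\oplus\psi_-$. The virtual character $\Theta_{\psi,s}$ is the endoscopic transfer of $\Theta_{\psi_+,1}\otimes\Theta_{\psi_-,1}$. For even orthogonal groups these statements are made on $SO(2n)$, modulo the outer automorphism. With this convention twisted transfer is injective on stable virtual characters.

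Transfer commutes with Jacquet modules (\cite[Theorem 5.6]{Hi}, \cite[4.2]{MW2}, \cite[\S6 and Appendix C]{Xu}). Precisely, $\Jac_\xi$ preserves stability and corresponds to $\Jac_\xi^\theta$ under twisted transfer. Also, $\Jac_\xi$ of the transfer of $\Theta_+\otimes\Theta_-$ is a linear combination of the transfers of $\Jac_\xi\Theta_+\otimes\Theta_-$ and $\Theta_+\otimes\Jac_\xi\Theta_-$. Here parameters and cuspidal representations on the endoscopic side are labelled through the $L$-embedding, which absorbs the usual twists by characters.

\subsection{A restriction on Jacquet modules}\label{s:jacquet}

\begin{prop}\label{p:young}
Let $\pi\in\Pi(\psi)$ and let $\mathcal E$ be initial for $\pi$. One can choose a Young diagram in the rectangle of each element of $\Jord(\psi)$ so that $\mathcal E$ is the multiset of all their entries.
\end{prop}

Choose an ordering $w$ of $\mathcal E$ with $\Jac_w\pi\ne0$. By Fourier inversion on $\mathcal S_\psi$, the sum of the members of $\Pi(\psi)$ which define the same character as $\pi$ is a linear combination of the $\Theta_{\psi,s}$. This sum is a true representation containing $\pi$, so $\Jac_w$ does not kill it. Hence $\Jac_w\Theta_{\psi,s}\ne0$ for some $s$.

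By \ref{s:identities}, $w$ splits into two subwords $w_+$ and $w_-$ such that $\Jac_{w_\pm}\Theta_{\psi_\pm,1}\ne0$. Injectivity of twisted transfer gives $\Jac^\theta_{w_\pm}\pi^{GL}(\psi_\pm)\neq0$. Thus the letters of $w_\pm$ form the support of a left factor of $\pi^{GL}(\psi_\pm)$. The geometric lemma and \ref{s:notation} now give the proposition.

\begin{cor}\label{c:young}
Let $\pi\in\Pi(\psi)$ and let $\mathcal E$ be initial for $\pi$.

(i) Suppose that $\mathcal E$ consists of elements $\rho\nu^c$ with $c\le x$. Then the multiplicity of $\rho\nu^{-y}$ in $\mathcal E$ exceeds that of $\rho\nu^{-y-1}$ by at most $N(\psi)$.

(ii) Suppose that $\mathcal E$ consists of elements $\rho^\vee\nu^c$ with $x<c\le y$. Then the multiplicity of $\rho^\vee\nu^y$ in $\mathcal E$ is at most $N'(\psi)$.
\end{cor}

We look at one diagram $Y$ at a time. In (i), a box with entry $\rho\nu^{-y}$ outside the first row has just above it a box of $Y$ with entry $\rho\nu^{-y-1}$. So $Y$ contributes at most $1$ to the difference, and it can do so only if $\rho\nu^{-y}$ is in its first row. In that case $-A\le-y\le B$, and $B\le x$ because the corner $\rho\nu^B$ belongs to $Y$.

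In (ii), a box with entry $\rho^\vee\nu^y$ must be in the first column, since its left neighbour would have entry $\rho^\vee\nu^{y+1}$. So $Y$ has at most one such box, and if it has one then $x<B\le y\le A$. Finally, $(\rho^\vee,a,b)$ and $(\rho,a,b)$ occur equally often in $\psi$. This proves the corollary.

\subsection{The coefficients are nonnegative}\label{s:lower}

\begin{prop}\label{p:lower}
If $\pi\in\Pi(\psi)$, then $h(\phi_\pi)\le N(\psi)$.
\end{prop}

The segments of $\phi_\pi$ on the line with $p\le x$ and $q\ge y$ have negative exponent, so they are among the $\delta_i$. Applying \ref{s:langlands} twice, we get
$$
\pi\hookrightarrow\tau'\times\tau''\rtimes\sigma ,
$$
where $\tau'$ is the product of those with $p<x$, and $\tau''$ is the product of those with $p=x$. Let $m$ be the number of factors of $\tau''$. They are pairwise unlinked, so $\tau''$ is irreducible. By Frobenius reciprocity a Jacquet module of $\pi$ has a subquotient $\tau_0'\otimes\tau''\otimes\sigma_0$, with $\tau'_0$ an irreducible subquotient of $\tau'$.

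By the geometric lemma, $\tau''$ has a left factor whose support is $m$ times that of $\Delta_\rho(x,y)$. By transitivity of Jacquet modules, the union $\mathcal E$ of this support and of the support of $\tau'$ is initial for $\pi$. It consists of elements $\rho\nu^c$ with $c\le x$.

The multiplicity of $\rho\nu^{-y}$ in $\mathcal E$ minus that of $\rho\nu^{-y-1}$ is
$$
\#\{p<x,\ q=y\}-\#\{p=-y-1\}+m=h(\phi_\pi).
$$
Here we used that every segment with $p=-y-1$ has $p<x$ and $q>y$, and so is a factor of $\tau'$. Corollary \ref{c:young}(i) completes the proof.

\section{Poles of intertwining operators}

In this section $\pi$ is any irreducible representation of a group of the same type as $G$. We show that $h'(\phi_\pi)$ forces a Jacquet module of $\pi$ to be nonzero.

\subsection{Factorization and the Plancherel measure}\label{s:recall}

Let $\tau,\sigma$ be irreducible representations of general linear groups. Consider the standard, unnormalized intertwining operators
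$$
\tau\nu^s\times\sigma\to\sigma\times\tau\nu^s,\qquad J(s,\tau,\pi):\tau\nu^s\rtimes\pi\to\tau^\vee\nu^{-s}\rtimes\pi .
$$
We denote the orders of their poles at $s=0$ by $\Lambda(\tau,\sigma)$ and $\Lambda(\tau;\pi)$. Both are $0$ if $\tau$ is empty. For the properties of these operators see \cite[\S IV]{Wa} and \cite[Appendix B]{GI}. The outer automorphism of the general linear group shows that $\Lambda(\sigma,\tau^\vee)=\Lambda(\tau,\sigma^\vee)$.

The operators are functorial in the inducing data and factor along reduced decompositions. If $\tau\hookrightarrow\tau_1\times\tau_2$, this gives
\begin{equation}\label{e:sub1}
\Lambda(\tau;\pi)\le\Lambda(\tau_1;\pi)+\Lambda(\tau_1,\tau_2^\vee)+\Lambda(\tau_2;\pi).
\end{equation}
If $\pi\hookrightarrow\sigma_1\times\dots\times\sigma_r\rtimes\pi'$, it gives
\begin{equation}\label{e:sub2}
\Lambda(\tau;\pi)\le\Lambda(\tau;\pi')+\sum_i\bigl(\Lambda(\tau,\sigma_i)+\Lambda(\tau,\sigma_i^\vee)\bigr).
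\end{equation}
If $\tau$ is a segment of positive exponent and $\pi$ is tempered, the defining integral converges at $s=0$, and $\Lambda(\tau;\pi)=0$.

Up to a nonzero constant, $J(-s,\tau^\vee,\pi)J(s,\tau,\pi)$ is the scalar $\mu(s)^{-1}$, where $\mu$ is the Plancherel measure. Let $o(\tau;\pi)\in\Z$ be the order of vanishing of $\mu$ at $0$. Then
\begin{equation}\label{e:product}
\Lambda(\tau;\pi)+\Lambda(\tau^\vee;\pi)\ge o(\tau;\pi).
\end{equation}
If $\tau$ and $\pi$ are unitary, the two operators are adjoint for imaginary $s$, up to a constant. In that case
\begin{equation}\label{e:unitary}
\Lambda(\tau;\pi)=\Lambda(\tau^\vee;\pi)=\tfrac12\,o(\tau;\pi).
\end{equation}

The local Langlands correspondence respects Plancherel measures; see \cite[\S7]{DHKM}, where this is deduced from \cite{Ar,Mok}. That is, up to a factor with no zero or pole,
$$
\mu(s)=\gamma(s,\phi_\tau\otimes\phi_\pi^*)\,\gamma(-s,\phi_\tau^*\otimes\phi_\pi)\,\gamma(2s,R\circ\phi_\tau)\,\gamma(-2s,R\circ\phi_\tau^*).
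$$
Here $*$ is the contragredient, and $R$ is $\mathrm{Sym}^2$ for $SO(2n+1)$, $\wedge^2$ for $Sp(2n)$ and $O(2n)$, and $\mathrm{As}^{(-1)^n}$ for $U(n)$. In each case $L(s,R\circ\rho)$ has a pole at $0$ exactly when $\rho\simeq\rho^\vee$ and $\sgn(\rho)=-\sgn(G)$.

We make this explicit. Put $\kappa(0)=2$, $\kappa(\pm1)=-1$, and $\kappa(c)=0$ for all other real $c$. Define a symmetric biadditive pairing on supports by
$$
(\rho_1\nu^{c_1},\rho_2\nu^{c_2})=\one(\rho_1\simeq\rho_2)\,\kappa(c_1-c_2).
$$
We apply it to representations and parameters through their supports. Write $\lambda(c)$ for the multiplicity of $\rho\nu^c$ in a support $\lambda$. Then
\begin{equation}\label{e:interval}
(\Delta_\rho(p,q),\lambda)=\lambda(p)-\lambda(p+1)+\lambda(-q)-\lambda(-q-1).
\end{equation}
If $\lambda$ and $\lambda'$ consist of twists $\rho\nu^c$, we also have
\begin{equation}\label{e:differences}
(\lambda,\lambda')=\sum_c\bigl(\lambda(c+1)-\lambda(c)\bigr)\bigl(\lambda'(c+1)-\lambda'(c)\bigr).
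\end{equation}

The $\gamma$-factors depend only on supports. On the real axis, $\gamma(s,\rho\otimes\rho'^*)$ has a simple zero at $0$ and a simple pole at $1$ if $\rho\simeq\rho'$, and it has no other zero or pole. The same holds for $\gamma(s,R\circ\rho)$, with the condition that $L(s,R\circ\rho)$ has a pole at $0$. So if $\tau$ has support $\{\rho\nu^{c_1},\dots,\rho\nu^{c_m}\}$, then
\begin{equation}\label{e:order}
o(\tau;\pi)=(\tau,\phi_\pi)+Q(\tau).
\end{equation}
Here $Q(\tau)=0$ if $\rho\not\simeq\rho^\vee$. Otherwise, with $\zeta=\sgn(\rho)\sgn(G)$,
\begin{equation}\label{e:Q}
Q(\tau)=\sum_{i<j}\kappa(c_i+c_j)+\frac{1-\zeta}{2}\sum_i\kappa(2c_i)=\frac12(\tau,\tau^\vee)-\frac{\zeta}{2}\sum_i\kappa(2c_i).
\end{equation}

\subsection{Bounding the order of a pole}\label{s:pole}

The next lemma is a quantitative form of the usual proof that intertwining operators are rational \cite[IV.1]{Wa}. Subquotients are irreducible and are counted with multiplicity.

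\begin{lem}\label{l:pole}
(i) $\Lambda(\tau,\sigma)$ is at most the number of pairs of subquotients $\tau_1\otimes\tau_2$ and $\sigma_1\otimes\sigma_2$ of Jacquet modules of $\tau$ and $\sigma$ such that $\tau_1$ is nonempty and $\sigma$ is a subquotient of $\tau_1\times\sigma_1$.

(ii) $\Lambda(\tau;\pi)$ is at most the number of pairs of subquotients $\tau_1\otimes\tau_2\otimes\tau_3$ and $\sigma\otimes\pi'$ of Jacquet modules of $\tau$ and $\pi$ such that $\tau_3\neq\tau$ and $\tau^\vee$ is a subquotient of $\tau_1\times\sigma\times\tau_3^\vee$.
\end{lem}

Let $\varpi$ be a uniformizer of $E$ and $z=|\varpi|_E^s$. Let $\mathcal O$ be the local ring of $\C[z,z^{-1}]$ at $z=1$, and put $t=z-1$. We regard $\nu^s$ as a character with values in $\mathcal O^\times$. Let $X$ be $\sigma\otimes\tau\nu^s$ in case (i) and $\tau^\vee\nu^{-s}\otimes\pi$ in case (ii). It is a representation over $\mathcal O$ of a Levi subgroup $M$. By Frobenius reciprocity the operator corresponds to an $M$-map $j$ from the Jacquet module of its source to $X[1/t]$, with the same order of pole.

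The geometric lemma gives a filtration $\mathcal F_0\subset\mathcal F_1\subset\cdots$ of this Jacquet module. The open cell gives $\mathcal F_0\simeq X$, and on it $j$ is the identity up to a constant. After refining the filtration, the other graded pieces are
$$
(\tau_1\nu^s\times\sigma_1)\otimes(\tau_2\nu^s\times\sigma_2),\quad\text{respectively}\quad
(\tau_1\nu^s\times\sigma\times\tau_3^\vee\nu^{-s})\otimes(\tau_2\nu^s\rtimes\pi'),
$$
with $\tau_1$ nonempty, respectively $\tau_3\ne\tau$. Let $n_i$ be the order of the pole of $j$ on $\mathcal F_i$, so that $n_0=0$.

The scalar matrix $\varpi$ in the first factor of $M$ acts on $X$ by a monomial $f\in\C^\times z^{\Z}$, and on $\mathcal F_i/\mathcal F_{i-1}$ by a monomial $f_i$. The conditions on $\tau_1$ and $\tau_3$ show that these monomials have different degrees. So $f-f_i$ has at most a simple zero at $z=1$. For $v\in\mathcal F_i$ we have
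$$
(f-f_i)\,j(v)=j(\varpi v-f_iv)\in j(\mathcal F_{i-1}).
$$
Hence $n_i\le n_{i-1}+1$.

If $n_i>n_{i-1}$, the reduction of $t^{n_i}j$ modulo $t$ is a nonzero map from $\mathcal F_i/(\mathcal F_{i-1}+t\mathcal F_i)$ to the irreducible representation $X/tX$. The $i$-th piece then comes from one of the pairs in the statement. This proves the lemma.

\begin{cor}\label{c:pole}
(a) Let $\sigma$ be a single row or a single column whose last entry is not in the support of $\tau$. Then $\Lambda(\tau,\sigma)=0$.

(b) If $\tau$ and $\sigma$ are columns with the same first entry, then $\Lambda(\tau,\sigma)\le1$.

(c) If $S$ is a rectangle with first row $\Delta_{\rho'}(p_0,q_0)$, then
$$
\Lambda(S,\Delta_{\rho'}(p,q))\le\one(p\ge p_0)\,\one(-p_0\le q\le q_0).
$$
\end{cor}

Take a pair as in part (i) of the lemma. In (a), the proper left factor $\sigma_1$ does not contain the last entry of $\sigma$, so $\tau_1$ would have to contain it. In (b), $\tau_1$ contains the common first entry. Thus $\sigma_1$ is empty, and at most one pair remains. In (c), the segment $\sigma$ is generic, hence so is $\tau_1=S_Y$, and $Y$ is part of the first row. The support of $\tau_1$ is that of $\sigma_2$, a final part of $\sigma$. So $\tau_1=\Delta_{\rho'}(p_0,q)$. This determines the pair and requires the stated inequalities.

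\subsection{From poles to Jacquet modules}\label{s:extract}

Put $C=Z_\rho[-y,-x-1]$, so that $C^\vee=Z_{\rho^\vee}[x+1,y]$.

\begin{lem}\label{l:extract}
There are an integer $k\ge\Lambda(C;\pi)$, columns $Z_i=Z_{\rho^\vee}[c_i,y]$ with $x<c_i\le y$, and an irreducible $\pi''$ such that
$$
\pi\hookrightarrow Z_1\times\dots\times Z_k\rtimes\pi''.
$$
\end{lem}

Choose an embedding of this form with $k\ge0$ maximal. We claim that no set $\{\rho^\vee\nu^c,\dots,\rho^\vee\nu^y\}$ with $x<c\le y$ is initial for $\pi''$. Suppose one is. A representation of finite length splits according to cuspidal supports, so a Jacquet module of $\pi''$ has an irreducible quotient $\sigma\otimes\pi'$ where $\sigma$ has this support. Then $\pi''\hookrightarrow\sigma\rtimes\pi'$. By Zelevinsky's classification \cite{Ze}, $\sigma$ embeds in a product of columns of which the first is $Z_{\rho^\vee}[c',y]$, with $c\le c'\le y$. Hence $\pi''\hookrightarrow Z_{\rho^\vee}[c',y]\rtimes\pi'''$ for some irreducible $\pi'''$. This contradicts the maximality of $k$.

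Now apply Lemma \ref{l:pole}(ii) to $C$ and $\pi''$. A nonempty $\tau_1$ contains $\rho\nu^{-y}$, which is not in the support of $C^\vee$ because $-y<x+1$. So $\tau_1$ is empty. Then $\tau_3^\vee=Z_{\rho^\vee}[x+1,c-1]$ with $x<c\le y$, and $\sigma$ has support $\{\rho^\vee\nu^c,\dots,\rho^\vee\nu^y\}$. The claim excludes this, so $\Lambda(C;\pi'')=0$.

Since $-x-1<y$, Corollary \ref{c:pole}(a) gives $\Lambda(C,Z_i)=0$. Part (b) gives $\Lambda(C,Z_i^\vee)\le1$. By (\ref{e:sub2}) we conclude that $\Lambda(C;\pi)\le k$.

\subsection{From the Langlands parameter to poles}\label{s:compute}

\begin{lem}\label{l:compute}
Suppose that every segment $\Delta_\rho(p,q)$ of $\phi_\pi$ on the line with $p\ne q$ satisfies $p\ge x$ and $q\ge x$. Then $\Lambda(C;\pi)\ge h'(\phi_\pi)-\varepsilon$.
\end{lem}

We use the rectangle $T=\Speh(\rho,\alpha,\beta)\nu^{-1/2}$, whose array of exponents is
$$
\begin{pmatrix}
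x&x-1&\cdots&-y\\
\vdots&\vdots&&\vdots\\
y-1&y-2&\cdots&-x-1
\end{pmatrix}.
$$
Its first row is $\Delta_0=\Delta_\rho(x,y)$ and its last column is $C$. Removing the first row leaves $U=\Speh(\rho,\alpha,\beta-1)$, and removing the last column leaves $V=\Speh(\rho,\alpha-1,\beta)$. The point is that $U$ and $V$ are both unitary (or empty). By \ref{s:notation},
$$
T\hookrightarrow V\times C,\qquad T^\vee\hookrightarrow U^\vee\times\Delta_0^\vee .
$$
The entries $\rho\nu^c$ of $U$ and $V$ satisfy $|c|<y$. So Corollary \ref{c:pole}(a) gives $\Lambda(V,C^\vee)=\Lambda(U^\vee,\Delta_0)=0$. From (\ref{e:sub1}) and (\ref{e:product}) we get
$$
\Lambda(C;\pi)\ge\Lambda(T;\pi)-\Lambda(V;\pi)\ge o(T;\pi)-\Lambda(T^\vee;\pi)-\Lambda(V;\pi).
$$

Let $\pi_t$ be the tempered representation of \ref{s:langlands}. The exponent of $\Delta_0^\vee$ is positive, so $\Lambda(\Delta_0^\vee;\pi_t)=0$. By (\ref{e:sub1}) and (\ref{e:unitary}),
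$$
\Lambda(T^\vee;\pi_t)\le\tfrac12\,o(U;\pi_t),\qquad\Lambda(V;\pi_t)=\tfrac12\,o(V;\pi_t).
$$
We pass from $\pi_t$ to $\pi$ with (\ref{e:sub2}) and (\ref{e:order}). The result is
\begin{equation}\label{e:sum}
\Lambda(C;\pi)\ge K_0+\sum_\delta K(\delta),
\end{equation}
where $\delta$ runs over the segments of $\phi_\pi$ of nonzero exponent (a multiset stable under $\vee$), and
\begin{align*}
K_0&=o(T;\pi_t)-\tfrac12\,o(U;\pi_t)-\tfrac12\,o(V;\pi_t),\\
K(\delta)&=(T,\delta)-\Lambda(T^\vee,\delta^\vee)-\Lambda(V,\delta).
\end{align*}

We first compute $K_0$. At the level of supports, $2T-U-V=\Delta_0+C$. The support $\lambda$ of $\phi_{\pi_t}$ satisfies $\lambda(-c)=\lambda(c)$. In (\ref{e:interval}) the terms coming from the ends $x$ and $-x-1$ therefore cancel, and
$$
\tfrac12(\Delta_0+C,\lambda)=\lambda(-y)-\lambda(-y-1).
$$
This is the multiplicity of $\Delta_\rho(y,y)$ in $\phi_{\pi_t}$.

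We claim that $Q(T)-\frac12Q(U)-\frac12Q(V)=-\varepsilon$. This is clear if $\rho\not\simeq\rho^\vee$, so assume $\rho\simeq\rho^\vee$. For a rectangle of sides $a,b$, the successive differences of the multiplicities in its support are $1$ repeated $\min(a,b)$ times, then $0$ repeated $|a-b|$ times, then $-1$ repeated $\min(a,b)$ times. We have $U^\vee=U$, $V^\vee=V$ and $T^\vee=T\nu$. So (\ref{e:differences}) gives
\begin{align*}
(T,T^\vee)&=2\min(\alpha,\beta)-2-\one(\alpha=\beta),\\
\tfrac12(U,U^\vee)+\tfrac12(V,V^\vee)&=\min(\alpha,\beta-1)+\min(\alpha-1,\beta)\\
&=2\min(\alpha,\beta)-1-\one(\alpha=\beta).
\end{align*}
The first term on the right of (\ref{e:Q}) thus contributes $-1/2$. In the second term we may replace $C$ by $C^\vee$, because $\kappa$ is even. Together, $\Delta_0$ and $C^\vee$ fill the interval from $-y$ to $y$. The second term thus contributes
$$
-\frac{\zeta}{4}\sum_{c=-y}^{y}\kappa(2c)=-\frac{\zeta}{2}(-1)^{2y}=\frac{\zeta}{2}(-1)^{\alpha+\beta}.
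$$
The total is $-1$ if $\zeta(-1)^{\alpha+\beta}=-1$ and $0$ otherwise, as claimed. Therefore
\begin{equation}\label{e:K0}
K_0=\#\{p=q=y\}-\varepsilon .
\end{equation}

We now bound $K(\delta)$. If $\delta$ is not on the line, its three terms vanish. Let $\delta=\Delta_\rho(p,q)$ be on the line, so that $p,q\ge x\ge-y$. Write $T(c)$ for the multiplicity of $\rho\nu^c$ in the support of $T$. Looking at the two ends of each row, we find
$$
T(c)-T(c+1)=\one(x\le c\le y-1)-\one(-y-1\le c\le-x-2).
$$
Put $P=\one(-x-1\le p\le y-1)$. Formula (\ref{e:interval}) and the bounds on $p,q$ give
$$
(T,\delta)=P+\one(x<q\le y)-\one(q\le-x-1).
$$
The first row of $T^\vee$ is $\Delta_{\rho^\vee}(x+1,y-1)$, and $\delta^\vee=\Delta_{\rho^\vee}(q,p)$. The first row of $V$, if $V$ is nonempty, is $\Delta_\rho(x,y-1)$. By Corollary \ref{c:pole}(c),
$$
\Lambda(T^\vee,\delta^\vee)\le P\,\one(q>x),\qquad\Lambda(V,\delta)\le\one(-x\le q\le y-1).
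$$
Hence
\begin{align*}
K(\delta)&\ge P\,\one(q=x)+\one(x<q\le y)-\one(q\le y-1)\\
&=\one(q=y)-(1-P)\,\one(q=x).
\end{align*}
If $q=x$, then $p\ge-x$, so $1-P=\one(p\ge y)$. We insert this and (\ref{e:K0}) in (\ref{e:sum}), and obtain
$$
\Lambda(C;\pi)\ge\#\{q=y\}-\#\{p\ge y,\ q=x\}-\varepsilon .
$$
By hypothesis $q=y$ implies $p\ge x$, so the right side is $h'(\phi_\pi)-\varepsilon$. The lemma is proved.

\subsection{A nonvanishing result for Jacquet modules}\label{s:nonvanishing}

\begin{prop}\label{p:upper}
Every irreducible $\pi$ has an initial multiset which consists of elements $\rho^\vee\nu^c$ with $x<c\le y$, and which contains $\rho^\vee\nu^y$ at least $h'(\phi_\pi)-\varepsilon$ times.
\end{prop}

Among the $\delta_i$ of \ref{s:langlands}, select the $\Delta_\rho(p,q)$ and the $\Delta_{\rho^\vee}(p,q)$ with $p\in x+\Z$ and $p<x$. Move them to the front and call their product $\sigma$. The remaining data define an irreducible representation $\pi'$. The module $\sigma\rtimes\pi'$ is a nonzero submodule of the standard module of $\pi$, so $\pi\hookrightarrow\sigma\rtimes\pi'$.

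On the line, $\phi_{\pi'}$ is obtained from $\phi_\pi$ by deleting the segments with $p\ne q$ and $\min(p,q)<x$. None of these is counted in $h'$. So $h'(\phi_{\pi'})=h'(\phi_\pi)$, and Lemma \ref{l:compute} applies to $\pi'$. Combining it with Lemma \ref{l:extract}, we obtain
$$
\pi\hookrightarrow\sigma\times Z_1\times\dots\times Z_k\rtimes\pi'',\qquad k\ge h'(\phi_\pi)-\varepsilon .
$$
The twists $\nu^c$ in the support of $\sigma$ have $c\le x-1$, and those in the $Z_i$ have $c\ge x+1$. Hence the $Z_i$ commute with the factors of $\sigma$. We move them to the front. By Frobenius reciprocity the union of their supports is initial for $\pi$, which proves the proposition.

\section{Comparison of Langlands parameters}

\subsection{The main theorem}\label{s:main}

\begin{thm}\label{t:main}
Let $\psi$ be an Arthur parameter of $G$ and let $\pi\in\Pi(\psi)$. There is a unique $\omega\in\mathcal R$ such that $\phi_\pi=\phi_{\psi+D\omega}$, and its coefficients satisfy
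$$
0\le\omega(\rho,a,b)\le\varepsilon(\rho,a,b)\le 1 .
$$
In other words, $\omega$ is a multiplicity free representation of $W_E\times SL(2,\C)\times SL(2,\C)$, all of whose irreducible summands are (conjugate) self-dual of sign $-\sgn(G)$.
\end{thm}

Existence and uniqueness are Lemma \ref{l:omega}. By Lemma \ref{l:coeff} and Proposition \ref{p:lower},
$$
\omega(\rho,\alpha,\beta)=N(\psi)-h(\phi_\pi)\ge0 .
$$
Proposition \ref{p:upper} and Corollary \ref{c:young}(ii) give $h'(\phi_\pi)-\varepsilon\le N'(\psi)$. By Lemma \ref{l:coeff} again,
$$
\omega(\rho,\alpha,\beta)=h'(\phi_\pi)-N'(\psi)\le\varepsilon .
$$
The triple $(\rho,\alpha,\beta)$ was arbitrary, so the theorem is proved. The set $\Omega$ of (\ref{e:intro}) is the set of summands of $\omega$.

\subsection{Examples}\label{s:examples}

No bound on an individual coefficient can be improved uniformly in $G$ and $\psi$. On the Langlands packet of $\phi_\psi$ we have $\omega=0$. In the other direction, let $\pi$ be cuspidal, with $\phi_\pi=\bigoplus_i\rho_i\otimes S_{c_i}$, and put $\psi=\bigoplus_i(\rho_i,1,c_i)$. The packet $\Pi(\psi)$ consists of the Aubert duals of the members of the Langlands packet of $\pi$ \cite{AGIKMS}, so it contains $\pi$. A telescoping sum gives
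$$
\omega=\sum_i\ \sum_{a+b=c_i}(\rho_i,a,b).
$$
If $\varepsilon(\rho,a,b)=1$, then $\rho\otimes S_{a+b}$ has sign $\sgn(G)$. By M{\oe}glin's classification of cuspidal representations \cite{M3}, it occurs in the parameter of a cuspidal representation of some group of the same type as $G$. For that representation $\omega(\rho,a,b)=1$.

Next we check that each half of the theorem goes beyond the closure ordering. In the two examples below $\psi$ is trivial on the first $SL(2,\C)$, so the closure ordering allows every parameter with the right support. We write $1$ for the trivial character.

For $Sp(6)$ take $\psi=(1,1,5)+2\cdot(1,1,1)$ and $\phi=\Delta_1(0,2)+\Delta_1(2,0)+\Delta_1(0,0)$. For $(x,y)=(0,1)$ we find $N(\psi)=0$ and $h(\phi)=1$. So the lower bound excludes $\phi$.

For $SO(2n+1)$ take $\psi=n\cdot(1,1,2)$. The parameters with the right support are
$$
r\,S_2+(n-r)\bigl(|\cdot|^{1/2}+|\cdot|^{-1/2}\bigr),\qquad 0\le r\le n,
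$$
and they correspond to $\omega=r\cdot(1,1,1)$. The upper bound leaves only $r=0$ and $r=1$.

\subsection{The closure ordering}\label{s:closure}

For a segment $\delta$, let $r_\delta(\phi)$ be the number of segments of $\phi$ whose support contains that of $\delta$. For parameters with the same support, write $\phi\le\phi'$ if $r_\delta(\phi)\le r_\delta(\phi')$ for all $\delta$. These rank conditions describe the closure ordering in the Vogan variety. This is classical for general linear groups, and it is proved in \cite{BC} for the orthogonal and symplectic quivers which occur here.

\begin{cor}\label{c:closure}
Let $\pi\in\Pi(\psi)$ and let $\delta=\Delta_\rho(p,q)$ with $p+q\ge1$. Then $r_\delta(\phi_\pi)-r_\delta(\phi_\psi)$ is the multiplicity of $\Delta_\rho(p-\frac12,q-\frac12)$ in $\phi_\omega$. In particular $\phi_\psi\le\phi_\pi$.
\end{cor}

For any $\eta\in\mathcal R$, a segment $\Delta_\rho(p'-\frac12,q'-\frac12)$ of $\phi_\eta$ contributes to $\phi_{D\eta}$ the combination
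$$
\Delta_\rho(p',q')+\Delta_\rho(p'-1,q'-1)-\Delta_\rho(p',q'-1)-\Delta_\rho(p'-1,q'),
$$
where a segment of length $0$ is omitted. On this combination $r_\delta$ takes the value $\one(p'=p,\ q'=q)$. This proves the corollary. It also shows that $r_\delta(\phi_{D\eta})\ge0$ whenever $\eta$ has nonnegative coefficients.

Summing $r_\delta$ over the segments $\Delta_\rho(p,q)$ of length $k+1$ gives the rank of the $k$-th power of the monodromy on the $\rho$-part. We recover in this way the comparison of orbits in \cite[6.3]{M1}.

\subsection{The second copy of $SL(2,\C)$}\label{s:clozel}

Fix $\rho$. We describe the $\rho$-part of $\phi_\pi$ by a graded space $M=\bigoplus_jM_j$ with an endomorphism $u$ of degree $1$. Each segment $\Delta_\rho(p,q)$ gives a Jordan chain of $u$ running from degree $-q$ to degree $p$. The Jordan chains of a generic endomorphism of degree $-1$ commuting with $u$ are the segments of the Zelevinsky dual $\widehat{\phi_\pi}$ \cite{MW1}. For $\eta\in\mathcal R$, let $\hat\eta$ be obtained by exchanging the two copies of $SL(2,\C)$.

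\begin{cor}\label{c:clozel}
Let $\pi\in\Pi(\psi)$, and let $v$ be any endomorphism of $M$ of degree $-1$ which commutes with $u$. For all $j$ and all $k\ge1$, the rank of $v^k$ on $M_j$ is at most $r_\delta(\phi_{\hat\psi})$, where $\delta=\Delta_\rho(j,k-j)$. In particular $\widehat{\phi_\pi}\le\phi_{\hat\psi}$.
\end{cor}

A nonzero map of degree $-1$ commuting with $u$, from the chain of $\Delta_\rho(p,q)$ to that of $\Delta_\rho(p',q')$, requires $p'\le p-1$ and $q'\ge q+1$. So $v$ lowers exponents by at least $1$, and $v^k$ maps the chains of exponent $<k/2$ into the sum of the chains of exponent $<-k/2$. The rank of $v^k$ on $M_j$ is therefore at most $f(\phi_\pi)$, where $f(\phi)$ is the number of segments of $\phi$ of exponent $\ge k/2$ containing $\rho\nu^j$, plus the number of those of exponent $<-k/2$ containing $\rho\nu^{j-k}$.

Let $I_b=\{-(b-1)/2,\dots,(b-1)/2\}$. We claim that
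$$
f(\phi_{(\rho,a,b)})=\bigl|\{e:\ e\in I_b,\ e-k\in I_b,\ j-e\in I_a\}\bigr|=r_\delta(\phi_{(\rho,b,a)}).
$$
Indeed, for $e\ge k/2$ the condition $e\in I_b$ implies $e-k\in I_b$, and these $e$ give the first count in $f$. For $e<k/2$ the reverse implication holds, and these $e$ give the second count. The last equality is the definition of $r_\delta$.

By additivity $f(\phi_\eta)=r_\delta(\phi_{\hat\eta})$ for all $\eta\in\mathcal R$. Since $\widehat{D\omega}=-D\hat\omega$, we get from \ref{s:closure}
$$
f(\phi_\pi)=r_\delta(\phi_{\hat\psi})-r_\delta(\phi_{D\hat\omega})\le r_\delta(\phi_{\hat\psi}).
$$
This proves the corollary.

If $\phi_\pi=\phi_{\psi'}$, we may take for $v$ the lowering operator of the second $SL(2,\C)$ of $\psi'$. Summing over $j$ then gives the theorem of \cite[2.3]{M1}.

\subsection{Multiplicities and intersections of packets}\label{s:intersection}

Let $m_\pi(\rho,a,e)$ be the multiplicity of $\rho|\cdot|^e\otimes S_a$ in $\phi_\pi$.

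\begin{cor}
(i) If $\pi\in\Pi(\psi)$, the multiplicity of $(\rho,a,b)$ in $\psi$ differs by at most $2$ from
$$
m_\pi\bigl(\rho,a,\tfrac{b-1}2\bigr)-m_\pi\bigl(\rho,a,\tfrac{b+1}2\bigr).
$$

(ii) If $\Pi(\psi)\cap\Pi(\psi')\ne\emptyset$, then $\psi'-\psi=D\eta$, where all coefficients of $\eta$ lie in $\{-1,0,1\}$. In particular $|N(\psi)-N(\psi')|\le1$ for every choice of $(\rho,\alpha,\beta)$ in \ref{s:coeff}.
\end{cor}

The difference displayed in (i) is the coefficient of $(\rho,a,b)$ in $\psi+D\omega$. Each coefficient of $D\omega$ is a sum of at most two coefficients of $\omega$ minus at most two others, so it lies between $-2$ and $2$. For (ii), apply the theorem to a common member for both parameters, and subtract.

\section{Exponents}

\subsection{Definitions}

Fix $\rho$, and let $w$ be one of the two functions $w(a)=\min(a,1)$ and $w(a)=a$ on $\Z_{\ge0}$. For a parameter $\phi$, list the positive exponents of its segments $\Delta_\rho(p,q)$, repeating $w(a)$ times the exponent of a segment of length $a$. Arrange the list in decreasing order and complete it with zeros:
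$$
e_1(\phi)\ge e_2(\phi)\ge\cdots .
$$
The first choice of $w$ gives the exponents considered in \cite[\S7]{M1}. The second takes the size of the Steinberg representations into account. For $k\ge1$, let $n_k(\phi)$ be the number of indices $t$ with $e_t(\phi)\ge k/2$.

\subsection{Comparison term by term}\label{s:exponents}

\begin{prop}
Let $\pi\in\Pi(\psi)$. For both choices of $w$ and all $k,t\ge1$, we have
\begin{gather*}
n_k(\phi_\pi)+n_{k+1}(\phi_\pi)\le n_k(\phi_\psi)+n_{k+1}(\phi_\psi),\\
e_t(\phi_\pi)\le e_t(\phi_\psi)+\tfrac12,\qquad\sum_{i\le t}e_i(\phi_\pi)\le\sum_{i\le t}e_i(\phi_\psi).
\end{gather*}
\end{prop}

Write $c_+=\max(c,0)$. The additive function $n_k+n_{k+1}$ takes the value $w(a)(b-k)_+$ on $\phi_{(\rho,a,b)}$, including when $a=0$ or $b=0$. Its value on $\phi_{D(\rho,a,b)}$ is thus
$$
\bigl(w(a+1)+w(a-1)\bigr)(b-k)_+-w(a)\bigl((b+1-k)_++(b-1-k)_+\bigr).
$$
This is at most $0$, because $w$ is concave, $b\mapsto(b-k)_+$ is convex, and both are nonnegative. As $\omega$ has nonnegative coefficients, the first inequality follows.

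The second is obvious if $e_t(\phi_\pi)\le1/2$. Otherwise write $e_t(\phi_\pi)=(k+1)/2$ with $k\ge1$. The left side of the first inequality is then at least $2t$, and the right side is at most $2n_k(\phi_\psi)$. So $n_k(\phi_\psi)\ge t$, that is, $e_t(\phi_\psi)\ge k/2$.

For the third, we use the identities
$$
\sum_{i\le t}e_i=\min_{l\in\Z_{\ge0}}\Bigl(\frac{tl}{2}+\sum_i\bigl(e_i-\tfrac l2\bigr)_+\Bigr),\qquad\sum_i\bigl(e_i-\tfrac l2\bigr)_+=\frac12\sum_{k>l}n_k .
$$
We group the terms of the last sum in consecutive pairs and apply the first inequality to each pair. This completes the proof. For $w(a)=\min(a,1)$, the third inequality is the proposition of \cite[7.2]{M1}.

\end{document}
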